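\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}
\title{Optimal Provision-After-Wait with Many Hospitals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Provision-after-Wait problem, a payer with budget $B$ sets waiting times at $k$ hospitals, and each of $m$ patients then goes to the hospital she likes best. The payer wants to maximize the patients' total utility while being able to pay for their treatments. Braverman, Chen and Kannan showed how to reach the optimal welfare with budget $(1+\epsilon)B$, in time exponential in $k$. They asked what can be done in time polynomial in $k$, and what can be done without exceeding the budget.

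We answer both questions. Let $\Delta\le k$ bound the number of hospitals that a patient prefers to all the cheapest ones. We give a polynomial-time algorithm that reaches the full optimal welfare with budget $O(\log\Delta)\cdot B$, and we show that the factor $\log\Delta$ is necessary unless P${}={}$NP. More generally, for all fixed $\Delta\ge3$ and $\beta>1$, the best ratio to which the optimal welfare can be approximated in polynomial time with budget $\beta B$ is
$\Theta\bigl(\frac{\beta}{\beta-1}+\frac{\log\Delta}{\beta}\bigr)$, unless P${}={}$NP. With budget exactly $B$, even ratio $m^{1-\delta}$ is NP-hard, and W[1]-hard in $k$.

Finally, for budget $(1+\epsilon)B$ we reduce the exponential factor in the running time from $(\log_{1+\epsilon}m)^k$ to $(e(1+1/\epsilon))^k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the complexity of rationing medical care by waiting. When patients do not pay for treatment, nothing but a queue keeps them from all choosing an expensive provider. Queues protect the payer's budget, but the time spent in them benefits nobody. The payer therefore has to decide where the queues should form and how long they should be.

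Braverman, Chen and Kannan \cite{BCK} modeled this decision as the {\sc Provision-after-Wait} problem. There are $k$ hospitals and $m$ patients. Hospital $H_i$ charges the payer $c_i$ per patient, and patient $P_j$ has value $v_{ij}$ for it. The payer announces waiting times $w_i$, and each patient chooses a hospital maximizing $v_{ij}-w_i$. The goal is to maximize the sum of these utilities, called the social welfare, subject to a total cost of at most $B$.

The main algorithmic theorem of \cite{BCK} finds an equilibrium that costs at most $(1+\epsilon)B$ and has at least the optimal welfare for budget $B$. Its running time is $O((\log_{1+\epsilon}m)^k\cdot m^4)$. That paper leaves open whether any approximation is possible in time polynomial in $k$, whether welfare can be approximated without a deficit, and whether the problem is fixed-parameter tractable in $k$. We settle these three questions. Two notions are used to state the answers.

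\paragraph{Trading welfare against budget.}
For $\alpha,\beta\ge1$, an \emph{$(\alpha,\beta)$-solution} is an equilibrium that costs at most $\beta B$ and has at least a $1/\alpha$ fraction of the optimal welfare for budget $B$. The patients' freedom of choice is never relaxed. In this language, the algorithm of \cite{BCK} finds a $(1,1+\epsilon)$-solution.

\paragraph{The number of attractive hospitals.}
We write $\Delta\ge2$ for an upper bound on the number of hospitals that any one patient values strictly above all the cheapest hospitals. One can always take $\Delta=k$, so this is not a restriction on the instance. When patients only consider hospitals near their homes, $\Delta$ is much smaller than $k$.

\subsection{Main results}

\subsubsection*{How much deficit is necessary?}

We begin with two lower bounds. The first applies even when the budget may be exceeded by a large factor.

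\smallskip\noindent
{\sc Theorem \ref{thm:loghard}.} (rephrased) {\em It is NP-hard to find an $(\alpha,\beta)$-solution when $\alpha\beta$ is at most a small constant times $\log\Delta$, or at most $\log k/(\log\log k)^{c}$ for a suitable constant $c$.}
\smallskip

The second shows that the problem gets harder as the permitted deficit shrinks.

\smallskip\noindent
{\sc Theorem \ref{thm:smallhard}.} (rephrased) {\em With budget $(1+\epsilon)B$, it is NP-hard to approximate the welfare within some factor $\Omega(1/\epsilon)$. With budget $B$, approximating it within $m^{1-\delta}$ is NP-hard, and W[1]-hard in $k$. Both statements hold for $\Delta=3$.}
\smallskip

These results are proved in Section \ref{sec:hard}.

\subsubsection*{Polynomial-time algorithms for any number of hospitals}

Next we match the lower bounds over the whole range of budgets.

\smallskip\noindent
{\sc Theorem \ref{thm:approx}.} (rephrased) {\em For every $\beta\ge1$, one can find in polynomial time an $(\alpha,\beta)$-solution with
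$\alpha=O\bigl(\min\{m,\frac{\beta}{\beta-1}\}+\frac{\log\Delta}{\beta}\bigr)$.}
\smallskip

For example, budget $(1+\epsilon)B$ gives ratio $O(1/\epsilon+\log k)$. For $\beta=\log\Delta$ the theorem still loses a constant fraction of the welfare, whereas the guarantee of \cite{BCK} loses nothing. Our main theorem removes this loss.

\smallskip\noindent
{\sc Theorem \ref{thm:exact}.} (rephrased) {\em One can find in polynomial time an equilibrium whose welfare is at least the optimum for budget $B$ and whose cost is $O(\log\Delta)\cdot B$. In particular, its cost is $O(\log k)\cdot B$ on every instance.}
\smallskip

By Theorem \ref{thm:loghard}, the factor $\log\Delta$ is optimal up to a constant unless P${}={}$NP. The two algorithms appear in Sections \ref{sec:approx} and \ref{sec:exact}.

\subsubsection*{A faster algorithm for small deficit}

Lastly, in Section \ref{sec:fpt} we obtain exactly the guarantee of \cite{BCK} with an exponential factor that does not depend on the number of patients.

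\smallskip\noindent
{\sc Theorem \ref{thm:fpt}.} (rephrased) {\em A $(1,1+\epsilon)$-solution can be found in time $(e(1+1/\epsilon))^k$ times a polynomial in the input size.}

\subsection{Discussion and open problems}

Theorems \ref{thm:loghard}--\ref{thm:exact} determine the trade-off between welfare and budget, up to absolute constants, for all fixed $\Delta\ge3$ and $\beta>1$. The only assumption is P${}\ne{}$NP.

If the bounds are measured in $k$ alone, a gap remains: we achieve $O(\log k)$ but prove hardness only for $\log k/(\log\log k)^{O(1)}$. The gap comes from the parameters of known probabilistically checkable proofs. Our reduction gives $\Omega(\log k)$ if the Sliding Scale Conjecture \cite{BGLR} holds (Remark \ref{rem:sliding}), and we do not know how to obtain this from P${}\ne{}$NP alone.

The constants in our algorithms are large, and we have not tried to reduce them. Like \cite{BCK}, we assume that the payer knows the valuations. It would be interesting to obtain comparable guarantees when the patients must be induced to report them.

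\subsection{Additional related work}

The closest work after \cite{BCK} is by Chan, Chen and Srinivasan \cite{CCS}. They prove that the problem is strongly NP-hard, and they give a fully polynomial-time approximation scheme for a class of instances in which all patients rank the hospitals in the same way. We know of no earlier polynomial-time guarantee for general valuations.

Waiting is a form of money burning, as studied by Hartline and Roughgarden \cite{HR}; see \cite{CLW,Ezra,GLT} for recent progress with multidimensional values. Those papers study randomized truthful mechanisms, while we compute deterministic waiting times under a payer's budget. The geometric populations in Section \ref{sec:loghard} are modeled on the exponential distributions used in \cite{HR}.

Several of our tools are adapted from other problems. Extracting short lists of labels from a cheap solution follows Dinur and Safra \cite{DS}. The stopping rule in Section \ref{sec:sweep} is a form of region growing \cite{LR}. Comparing a greedy prefix with a single item is the standard device for budgeted coverage \cite{KMN}. Lemma \ref{lem:lp} uses threshold rounding for covering problems of bounded frequency \cite{Hoch}, with a random threshold as in prize-collecting problems \cite{WS}. Section \ref{sec:fpt} uses the reduction to unit-demand auctions from \cite{BCK}.

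\section{The Provision-After-Wait Problem}\label{sec:model}

The costs $c_i$, the values $v_{ij}$ and the budget $B$ are non-negative integers written in binary, and $B\ge m\min_i c_i$. Patients are listed individually. Logarithms are in base 2, and $x^+=\max\{x,0\}$.

\begin{definition}
An \emph{equilibrium} consists of waiting times $w_i\ge0$ and an assignment $h$ of patients to hospitals such that $v_{h(j)j}-w_{h(j)}\ge(v_{ij}-w_i)^+$ for all $i$ and $j$. Its \emph{welfare} is $\sum_j(v_{h(j)j}-w_{h(j)})$, and its \emph{cost} is $\sum_jc_{h(j)}$. The largest welfare of an equilibrium of cost at most $B$ is denoted by $\OPT$.
\end{definition}

A hospital may receive no patients. We call $H_i$ \emph{closed} if $w_i=\infty$, which in the output can be replaced by any integer exceeding all the values.

\paragraph{Normalization.}
Take any equilibrium, reset the waiting times of the cheapest hospitals to 0, and move every patient who now strictly prefers one of them. The welfare does not decrease and the cost does not increase. So we keep these waiting times at 0 and merge the cheapest hospitals into a single hospital $H_0$, which each patient values as her favorite among them. The other hospitals are renamed $H_1,\dots,H_{k-1}$, where $k$ may have decreased.

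Now replace $v_{ij}$ by $(v_{ij}-v_{0j})^+$, $c_i$ by $c_i-c_0$, and $B$ by $B-mc_0$. Below, ties are broken toward cheaper hospitals, so truncating the values at 0 affects no patient's choice. Thus all welfares drop by one non-negative constant, and all costs and the budget drop by another. An $(\alpha,\beta)$-solution of the new instance is therefore an $(\alpha,\beta)$-solution of the old one.

From now on $H_0$ has cost 0, value 0 and waiting time 0. Every other hospital has positive cost, and each patient has positive value for at most $\Delta$ hospitals. We assume $B>0$, as otherwise it is optimal to close $H_1,\dots,H_{k-1}$.

A \emph{vector} is an element $w\in[0,\infty]^{k-1}$. It gives patient $P_j$ the utility
\[
u_j(w)=\max_i\,(v_{ij}-w_i)^+ .
\]
We send her to a cheapest hospital among those that give her this utility; in particular she goes to $H_0$ if $u_j(w)=0$. We write $\SW(w)$ and $\cost(w)$ for the welfare and cost of this equilibrium. Inequalities, minima and maxima of vectors are taken coordinatewise, and $c=(c_1,\dots,c_{k-1})$.

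\paragraph{Three basic facts.}
First, rounding all waiting times down to integers neither decreases $\SW$ nor increases $\cost$. Indeed, $H_i$ is optimal for $P_j$ exactly when $w_i\le w_{i'}+v_{ij}-v_{i'j}$ for all $i'$, and these inequalities survive the rounding. Hence $\OPT$ is an integer. We fix an integer vector $w^*$ with $\SW(w^*)=\OPT$ and $\cost(w^*)\le B$ in which every unused hospital is closed, and we write $u_j^*=u_j(w^*)$.

Second, a patient can always keep her hospital when the waiting times change. So for $\mu\ge0$,
\begin{equation}\label{eq:shift}
\mu\cdot\cost(w+\mu c)\le\SW(w)-\SW(w+\mu c)\le\mu\cdot\cost(w).
\end{equation}

Third, for an integer vector $w$, define the \emph{residual instance} $I_w$ by replacing each $v_{ij}$ with $(v_{ij}-u_j(w))^+$. This does not increase $\Delta$. Denote welfare and cost in $I_w$ by $\SW_w$ and $\cost_w$. Under a vector $r$, the patients who leave $H_0$ in $I_w$ are those with $u_j(r)>u_j(w)$, and they choose the same hospitals as in the original instance. Hence
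\begin{equation}\label{eq:res1}
\SW_w(r)=\sum_j(u_j(r)-u_j(w))^+,\qquad \cost_w(r)\le\cost(r).
\end{equation}
Under $\min(w,r)$ all other patients may stay where they were under $w$, so
\begin{equation}\label{eq:res2}
\SW(\min(w,r))=\SW(w)+\SW_w(r),\qquad \cost(\min(w,r))\le\cost(w)+\cost_w(r).
\end{equation}

\section{The Computational Complexity of Approximate Equilibrium Assignments}\label{sec:hard}

Both reductions start from constraint satisfaction problems (CSPs). A CSP is given by variables with finite domains and a list of $R$ constraints, each presented by its satisfying assignments. Its \emph{value} is the largest fraction of constraints that can be satisfied at once. In the instances we construct, any value that is not specified is 0. By Section \ref{sec:model}, it suffices to consider integer vectors.

\subsection{Hardness with a large deficit}\label{sec:loghard}

We use the following two results.
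\begin{itemize}
\item[(A)] There is $\gamma>0$ such that, for every fixed $t$, it is NP-hard to distinguish value 1 from value at most $2^{-\gamma t}$ for CSPs of the following kind: each constraint has two variables and at most $7^t$ satisfying assignments, and each variable occurs in at most $5^t$ constraints. This is Raz's theorem \cite{Raz} applied to bounded-occurrence 3SAT, as in \cite{Feige}.
\item[(B)] For some constant $c'$, SAT on inputs of length $n$ reduces in polynomial time to distinguishing value 1 from value at most $2^{-\log n/(\log\log n)^{c'}}$ for CSPs of arity $O(\log\log n)$. This is the verifier of Dinur, Harsha and Kindler \cite{DHK} before their final step of sequential repetition. It uses $O(\log n)$ random bits and reads $O(\log n)$ bits, so its constraints can be listed explicitly.
\end{itemize}

\begin{theorem}\label{thm:loghard}
There are constants $a,c>0$ such that, unless P${}={}$NP, no polynomial-time algorithm always finds an $(\alpha,\beta)$-solution in either of the following cases, even if all costs are 0 or 1:
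\begin{itemize}
\item[(1)] $\Delta$ is fixed and $\alpha\beta\le a\log\Delta$;
\item[(2)] $\alpha$ and $\beta$ are functions of $k$ with $\alpha\beta\le\log k/(\log\log k)^c$ for all large $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Take a CSP with $R$ constraints of arity at most $q$, and an integer $L\ge1$. Let $\deg(x)$ be the number of constraints containing the variable $x$. Put $M=qR2^L$ and $B=2M$. Besides $H_0$, create a hospital $H_{C,\pi}$ of cost 1 for each constraint $C$ and each satisfying assignment $\pi$ of $C$. There are two kinds of patients.
\begin{itemize}
\item For each constraint $C$, there are $q2^L$ \emph{constraint patients}. They have value $L$ for every $H_{C,\pi}$.
\item For each variable $x$, label $\sigma$ in its domain, and $t\in\{1,\dots,L\}$, there are $\deg(x)2^{L-t}$ \emph{label patients}. They have value $t$ for every $H_{C,\pi}$ such that $C$ contains $x$ and $\pi(x)=\sigma$.
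\end{itemize}

Suppose the CSP is satisfiable. Give waiting time 0 to the hospitals that agree with a fixed satisfying assignment, and close the others. This serves the $M$ constraint patients and at most $\sum_x\deg(x)2^L\le M$ label patients. Hence $\OPT\ge LM$.

\begin{claim}\label{clm:sound}
If the value $s$ of the CSP is at most $(q8^L)^{-q}$, then $\SW(w)\le3\cost(w)+M$ for every integer vector $w$.
\end{claim}

\begin{proof}
Let $w(x,\sigma)$ be the least waiting time of a hospital $H_{C,\pi}$ with $\pi(x)=\sigma$, and let $\Lambda_x=\{\sigma:w(x,\sigma)<L\}$. Label patients of $(x,\sigma)$ are served only if $\sigma\in\Lambda_x$. In that case, with $p=L-w(x,\sigma)$, exactly $\deg(x)2^{p-u}$ of them have utility $u$, for $u=1,\dots,p$. So $\deg(x)(2^p-1)$ of them are served, and their total utility is $\deg(x)(2^{p+1}-p-2)$. It follows that the label patients have total utility at most $2\cost(w)$, and that
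\[
\sum_x\deg(x)|\Lambda_x|\le\cost(w).
\]

Put $\ell=qL2^L$, and call $x$ \emph{heavy} if $|\Lambda_x|>\ell$. At most $\cost(w)/\ell$ constraints contain a heavy variable. If the patients of a constraint $C$ have positive utility, then some $H_{C,\pi}$ has waiting time below $L$, so $\pi(x)\in\Lambda_x$ for all $x$ in $C$. If in addition $C$ has no heavy variable, then choosing each label uniformly from its list satisfies $C$ with probability at least $\ell^{-q}$. So there are at most $sR\ell^q$ such constraints. The total utility of the constraint patients is therefore at most
\[
qL2^L\bigl(\cost(w)/\ell+sR\ell^q\bigr)=\cost(w)+M\cdot sL\ell^q\le\cost(w)+M,
\]
where we used $L\ell^q\le(qL^22^L)^q\le(q8^L)^q$.
\end{proof}

Suppose $L>7\alpha\beta$. If the CSP is satisfiable, an $(\alpha,\beta)$-solution $w$ has
\[
\SW(w)\ge LM/\alpha>7\beta M\ge3\cost(w)+M.
\]
So it distinguishes satisfiable CSPs from those in Claim \ref{clm:sound}.

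For (1), use (A) with $t=\lfloor\log_{35}\Delta\rfloor$, and take $L=\lfloor(\gamma t-2)/6\rfloor$. Each patient has positive value for at most $35^t\le\Delta$ hospitals. The hypothesis forces $a\log\Delta\ge1$, so $L>7a\log\Delta$ when $a$ is small enough.

For (2), use (B) with $L=\lfloor\log n/(\log\log n)^{c'+2}\rfloor$. The instance has size polynomial in $n$. Thus $k\le n^{O(1)}$, and for $c=c'+3$ and large $n$ we have $L>7\alpha\beta$.
\end{proof}

\begin{remark}\label{rem:sliding}
The Sliding Scale Conjecture \cite{BGLR} asserts that (B) holds with constant arity and value $n^{-\Omega(1)}$. One could then take $L=\Omega(\log n)$, and (2) would hold for $\alpha\beta\le a\log k$.
\end{remark}

\subsection{Hardness with a small deficit}

The next reduction uses an expensive hospital that creates almost all the welfare. The payer can afford it only if other patients are drawn away from it in the cheapest possible way.

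\begin{theorem}\label{thm:smallhard}
The following hold even when $\Delta=3$ and all costs are in $\{0,1,2\}$.
\begin{itemize}
\item[(1)] There is $a>0$ such that, for every fixed $\epsilon\in(0,a]$, finding an $(a/\epsilon,1+\epsilon)$-solution is NP-hard.
\item[(2)] For every fixed $\delta\in(0,1)$, finding an $(m^{1-\delta},1)$-solution is NP-hard, and it is W[1]-hard with parameter $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Take a CSP with variables $x_1,\dots,x_\kappa\in\{0,\dots,n-1\}$, where $n\ge3$, and with $R$ constraints, each on two distinct variables. Besides $H_0$, create hospitals $H_1,\dots,H_\kappa$ of cost 1 and a hospital $H_*$ of cost 2.

For a constraint on $(x_i,x_{i'})$, let $\varphi(s,t)$ be 1 if the pair $(s,t)$ violates it and 0 otherwise. Put $\varphi(s,t)=0$ if $s$ or $t$ is $-1$. For $0\le s,t<n$ define
\[
\chi(s,t)=\varphi(s,t)-\varphi(s-1,t)-\varphi(s,t-1)+\varphi(s-1,t-1)\in\{-2,\dots,2\}.
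\]
By telescoping,
\begin{equation}\label{eq:tele}
\varphi(x_i,x_{i'})=\sum_{s,t}\chi(s,t)\,\mathbf 1[x_i\ge s,\ x_{i'}\ge t].
\end{equation}
For each $(s,t)$, create $|\chi(s,t)|$ patients with value $s$ for $H_i$ and value $t$ for $H_{i'}$. Give them value 1 for $H_*$ if $\chi(s,t)>0$. Over all constraints this creates $m_0\le2n^2R$ patients. Add $N$ further patients who have value 1 for $H_*$, and set $B=2N+m_0$.

Let $w$ be an integer vector. If $w_*\ge1$, the last $N$ patients have utility 0, so $\SW(w)\le nm_0$. If $w_*=0$, then $\SW(w)\ge N$. In this case put $x_i=\min\{w_i,n-1\}$, and consider a patient created for $(s,t)$. If $x_i<s$ or $x_{i'}<t$, a hospital of cost 1 gives her utility at least 1, and she goes to such a hospital. Otherwise she goes to $H_*$ if $\chi(s,t)>0$ and to $H_0$ if $\chi(s,t)<0$. By \eqref{eq:tele},
\[
\cost(w)=B+(\text{number of constraints violated by }x).
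\]
Thus $\OPT\ge N$ if the CSP is satisfiable. If every assignment violates more than $(\beta-1)B$ constraints, then every equilibrium of cost at most $\beta B$ has welfare at most $nm_0$.

For (1), recall that for some $\gamma>0$ it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a $\gamma$ fraction of the edges monochromatic \cite{Petrank}. Here $n=3$ and $m_0\le18R$. Let $\epsilon<\gamma/36$ and $N=\lfloor\gamma R/(4\epsilon)\rfloor$. Then $\epsilon B<\gamma R$ and $N/(nm_0)\ge\gamma/(432\epsilon)$, so $a=\gamma/500$ works.

For (2), encode the existence of a $\kappa$-clique in an $n$-vertex graph by one adjacency constraint for each pair of variables. This problem is NP-hard, and W[1]-hard in $\kappa$ \cite{DF}. We have $k=\kappa+2$. Take $N=(nm_0)^{\lceil2/\delta\rceil}$. Then $m\le2N$ is polynomial in $n$, and $N/m^{1-\delta}\ge N^\delta/2>nm_0$.
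\end{proof}

\section{Approximating Optimal Equilibrium Assignments with Any Budget}\label{sec:approx}

\subsection{A greedy procedure}\label{sec:sweep}

Our procedure opens the hospitals one at a time. It gives each the shortest permitted waiting time at which the welfare gained is worth the money spent. Whenever a waiting time is rejected, the gain available at that hospital is decaying exponentially. This is why a logarithmic delay suffices.

The procedure {\sc Sweep} takes a rate $\rho>0$ and a vector $f$ of lower bounds on the waiting times. It starts from the vector $w^0$ in which $H_1,\dots,H_{k-1}$ are closed. For $i=1,\dots,k-1$, it considers
\[
G_i(t)=\sum_j\bigl(v_{ij}-t-u_j(w^{i-1})\bigr)^+,\qquad
N_i(t)=\bigl|\{j:v_{ij}-t>u_j(w^{i-1})\}\bigr|.
\]
It finds the least $t_i\ge f_i$ with $G_i(t_i)\ge\rho c_iN_i(t_i)$, and obtains $w^i$ from $w^{i-1}$ by setting the waiting time of $H_i$ to $t_i$.

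The function $G_i$ is continuous and non-increasing, $N_i$ is a right-continuous step function, and both vanish for large $t$. So $t_i$ exists, and it is either $f_i$ or one of the numbers $v_{ij}-u_j(w^{i-1})$. Hence {\sc Sweep} runs in polynomial time.

\begin{lemma}\label{lem:sweep}
Suppose that $c_i\,|\{j:v_{ij}>f_i\}|\le D$ for all $i$. Then:
\begin{itemize}
\item[(1)] $\cost(w^i)\le\cost(w^{i-1})+D$ and $\cost(w^i)\le\SW(w^i)/\rho$ for all $i$;
\item[(2)] for every vector $z\ge f$ and every $L\ge0$,
\[
\SW(w^{k-1})\ge\SW(z+L\rho c)-e^{-L}\Delta\cdot\SW(z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Step $i$ raises the welfare by $G_i(t_i)$. Only the $N_i(t_i)$ patients who strictly gain need to move. So the cost rises by at most $c_iN_i(t_i)\le\min\{D,G_i(t_i)/\rho\}$, which proves (1).

For (2), write $w=w^{k-1}$ and $z'=z+L\rho c$. We have
\[
\SW(z')-\SW(w)\le\sum_i\sum_j\bigl(v_{ij}-z'_i-u_j(w)\bigr)^+.
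\]
If $t_i\le z'_i$, the inner sum for $i$ is 0. Otherwise $G_i(t)<\rho c_iN_i(t)$ throughout $[z_i,z'_i]$. Since $G_i'=-N_i$ except at finitely many points, $G_i(t)e^{t/(\rho c_i)}$ is non-increasing on this interval. The inner sum is then at most
\[
G_i(z_i')\le e^{-L}G_i(z_i)\le e^{-L}\sum_j(v_{ij}-z_i)^+.
\]
Finally, $\sum_i(v_{ij}-z_i)^+\le\Delta u_j(z)$ for every $j$.
\end{proof}

\subsection{Our algorithm for approximating the welfare}

Given a rational $\beta\ge1$, set
\[
b=\min\{\beta,2\},\qquad D=bB,\qquad \eta=\max\{1-1/b,\ 1/m\},\qquad L=\lceil\log(32\Delta/\eta)\rceil .
\]
Let $\sigma_i$ be the least $t\ge0$ with $c_i\,|\{j:v_{ij}>t\}|\le D$. For each $T=1,2,4,\dots$ up to $\sum_j\max_iv_{ij}$, the algorithm runs {\sc Sweep} with $f=\sigma$ and $\rho=T/(32BL)$. Its candidates are all the vectors $w^i$ that arise, together with, for each $i$, the vector that gives $H_i$ waiting time $\sigma_i$ and closes the others. It outputs the candidate of largest welfare among those of cost at most $\beta B$.

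\begin{theorem}\label{thm:approx}
The algorithm runs in polynomial time and outputs an $(\alpha,\beta)$-solution with
\[
\alpha=\max\Bigl\{\frac{32}{\eta},\frac{128L}{\beta}\Bigr\}=O\Bigl(\min\Bigl\{m,\frac{\beta}{\beta-1}\Bigr\}+\frac{\log\Delta}{\beta}\Bigr).
\]
\end{theorem}

\begin{proof}
The running time is clear, and we may assume $\OPT\ge1$. The difficulty is that $w_i^*$ can be far below $\sigma_i$, because cheaper hospitals may draw patients away from $H_i$. The next lemma shows that the patients drawn away then carry enough welfare themselves.

\begin{lemma}\label{lem:bench}
Let $z=\max(\sigma,w^*)$ and $0\le\mu\le\OPT/(32B)$. Then $\SW(z+\mu c)\ge\eta\,\OPT/16$.
\end{lemma}

\begin{proof}
If $P_j$ goes to $H_i$ under $w^*$, put $c(j)=c_i$ and $d_j=(\sigma_i-w^*_i)^+$; both are 0 when $i=0$. Then $\sum_jc(j)\le B$ and
\begin{equation}\label{eq:b1}
u_j(z+\mu c)\ge\bigl(u^*_j-d_j-\mu c(j)\bigr)^+.
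\end{equation}
For $y>0$ let $n(y)=|\{j:u^*_j\ge y\}|$. We observe that
\begin{equation}\label{eq:b2}
d_j\ge y>0\quad\Longrightarrow\quad c(j)\,n(y)>D.
\end{equation}
Indeed, in this case $\sigma_i>0$. By the minimality of $\sigma_i$, more than $D/c_i$ patients have value at least $\sigma_i$ for $H_i$. Each of them has utility at least $\sigma_i-w^*_i\ge y$ under $w^*$.

Let $A=\max_{y>0}y\,n(y)$, attained at $y=x$. We consider two cases.

\smallskip\noindent
\emph{Case 1: $A\le\OPT/2$.} If $d_j>0$, then \eqref{eq:b2} gives $d_j\le A/n(d_j)\le Ac(j)/B$. So $\sum_jd_j\le A$. By \eqref{eq:b1}, $\SW(z+\mu c)\ge\OPT-A-\mu B\ge\OPT/4$.

\smallskip\noindent
\emph{Case 2: $A>\OPT/2$.} For $s=1,\dots,4$, let $y_s=(5-s)x/4$ and $n_s=n(y_s)$, and put $y_0=\infty$. Then $n_1\le n_2\le n_3\le n_4$, and $n_4\le4n_1$ by the choice of $x$. Hence $n_4(n_2-n_1)\le4n_1(n_2-n_1)\le n_2^2\le n_2n_3$, which gives
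\begin{equation}\label{eq:b3}
\frac{n_1}{n_2}+\frac{n_2-n_1}{n_3}+\frac{n_3-n_2}{n_4}
=1+(n_3-n_2)\Bigl(\frac1{n_4}-\frac{n_2-n_1}{n_2n_3}\Bigr)\ge1.
\end{equation}
For $s=1,2,3$, let layer $s$ consist of the patients with $y_s\le u_j^*<y_{s-1}$. The sizes of the layers are the three numerators on the left of \eqref{eq:b3}. Call a patient in layer $s$ \emph{cheap} if $c(j)\le D/n_{s+1}$, and let $Z$ be the number of cheap patients.

Summing $c(j)$ over the other patients in the layers and using \eqref{eq:b3}, we get $B\ge D(1-Z/n_1)$. The inequality is strict if $Z=0$. As $D=bB\ge B$, it follows that $Z\ge(1-1/b)n_1$ and $Z\ge1$. Thus $Z\ge\eta n_1$.

A cheap patient in layer $s$ has $d_j<y_{s+1}$ by \eqref{eq:b2}, so $u_j^*-d_j\ge x/4$. Also $\mu c(j)\le\mu D/n_1=\mu Dx/A\le x/8$. By \eqref{eq:b1},
\[
\SW(z+\mu c)\ge Zx/8\ge\eta A/8\ge\eta\,\OPT/16. \qedhere
\]
\end{proof}

Now consider the run with $\OPT/2<T\le\OPT$. Apply Lemma \ref{lem:bench} with $\mu=L\rho$, and Lemma \ref{lem:sweep}(2) with the same $z$. Since $\SW(z)\le\OPT$,
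\[
\SW(w^{k-1})\ge\eta\,\OPT/16-e^{-L}\Delta\,\OPT\ge\eta\,\OPT/32.
\]
If $\cost(w^{k-1})\le\beta B$, we are done. Otherwise let $i$ be the first step with $\cost(w^i)>\beta B$. By Lemma \ref{lem:sweep}(1), $\SW(w^{i-1})+G_i(t_i)=\SW(w^i)>\rho\beta B$. The candidate that opens only $H_i$ costs at most $D\le\beta B$ and has welfare at least $G_i(t_i)$. So either this candidate or $w^{i-1}$ has welfare at least $\rho\beta B/2\ge\beta\,\OPT/(128L)$.
\end{proof}

\section{Attaining the Optimal Welfare with Logarithmic Deficit}\label{sec:exact}

Put $\beta_0=\lceil\log(64\Delta)\rceil$ and $C=128$. Theorem \ref{thm:approx} finds a $(C,\beta_0)$-solution. Applying it repeatedly to residual instances would shrink the gap to $\OPT$ geometrically, but every round would add to the cost.

Our algorithm avoids this accumulation by discarding its solution in each round. The old solution is used only to locate $w^*$ approximately, and a linear program then produces a new solution with half the gap. If the new solution is cheap, we continue from it. If it is expensive, shortening its queues creates a large amount of welfare, and {\sc Sweep} collects enough of that welfare to close the gap entirely.

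\subsection{A linear program for waiting times}

For $\mu>0$ write $\Gamma(x)=\SW(x)-\SW(x+\mu c)\ge0$. By \eqref{eq:shift}, this is a smoothed version of $\mu$ times the cost.

\begin{lemma}\label{lem:lp}
Given a rational $\mu>0$ and finite non-empty sets $S_i$, each consisting of non-negative rationals and possibly $\infty$, one can find in polynomial time a vector $x\in\prod_iS_i$ such that, for all $z\in\prod_iS_i$,
\[
\SW(x+\mu c)-\frac{\Gamma(x)}{2\Delta}\ \ge\ \SW(z+\mu c)-\Gamma(z).
\]
\end{lemma}

\begin{proof}
The variables are probability distributions $(y_{it})_{t\in S_i}$, one for each hospital. For a patient $P_j$ and a level $s>0$, let
\[
p_{ij}(s)=\sum_{t:\,v_{ij}-t\ge s}y_{it},\qquad
q_{ij}(s)=\sum_{t:\,v_{ij}-t-\mu c_i\ge s}y_{it},
\]
and put $p_j(s)=\max_ip_{ij}(s)$ and $q_j(s)=\sum_iq_{ij}(s)$. We maximize
\[
F(y)=\sum_j\int_0^\infty\min\{1,\ 2q_j(s)-p_j(s)\}\,ds.
\]
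For fixed $j$ and $s$, the integrand is a minimum of affine functions of $y$. These functions change at only polynomially many values of $s$, and the integrand is 0 for large $s$. So this is a linear program of polynomial size.

Suppose $y$ is concentrated on $z$. Then the integrand is $1$ for $s\le u_j(z+\mu c)$, it is $-1$ for $u_j(z+\mu c)<s\le u_j(z)$, and it is 0 afterwards. Thus the optimum is at least $\SW(z+\mu c)-\Gamma(z)$.

Let $y$ be optimal. Draw one threshold $\theta$ uniformly from $(0,1/(2\Delta)]$, and let $x_i$ be the least $t\in S_i$ with $\sum_{t'\le t}y_{it'}\ge\theta$. Fix $j$ and $s$. Then
\begin{align*}
\pi&:=\Pr[u_j(x)\ge s]=\min\{1,\ 2\Delta p_j(s)\},\\
\pi'&:=\Pr[u_j(x+\mu c)\ge s]=\min\{1,\ 2\Delta\max_iq_{ij}(s)\}\ge\min\{1,\ 2q_j(s)\}.
\end{align*}
The last inequality holds because at most $\Delta$ of the $q_{ij}(s)$ are nonzero. If $q_j(s)\ge1/2$, then $\pi=\pi'=1$. Otherwise $\pi'\ge2q_j(s)$ and $\pi/(2\Delta)\le p_j(s)$. In both cases
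\[
\pi'-\frac{\pi-\pi'}{2\Delta}\ge\min\{1,\ 2q_j(s)-p_j(s)\}.
\]
Integrating over $s$ and summing over $j$ shows that the expectation of $\SW(x+\mu c)-\Gamma(x)/(2\Delta)$ is at least $F(y)$. At most $\sum_i|S_i|$ different vectors arise as $\theta$ varies, and we take the best one.
\end{proof}

\subsection{Our algorithm for attaining the optimal welfare}

Let $L=\lceil\log(4\Delta^2)\rceil$ and $D=24CB$. The algorithm maintains an integer vector $w$ and a number $g$, which is intended to bound $\OPT-\SW(w)$. Initially $H_1,\dots,H_{k-1}$ are closed and $g=\sum_j\max_iv_{ij}$. Each round does the following.

\begin{enumerate}
\item Record $w$. If $g<1$, stop. Otherwise set $\mu=g/(8B)$ and $\delta=g/(8m)$.

\item Find a $(C,\beta_0)$-solution $r$ of $I_w$ by Theorem \ref{thm:approx}, and record $\min(w,r)$.

\item For each $i$, let $\bar w_i=\max_j(v_{ij}-u_j(w))$, and let $f_i$ be the least $t\ge0$ with
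\[
c_i\,\bigl|\{j:v_{ij}-u_j(w)>t+\mu c_i/3\}\bigr|\le D.
\]
Let $S_i$ consist of $\infty$ and all multiples $t$ of $\delta$ with $t\ge f_i$ and $|t-\bar w_i|\le Cg+\delta$. Compute $x$ by Lemma \ref{lem:lp}.

\item If $\cost(x+\mu c)\le60B$, replace $w$ by $\lfloor x+\mu c\rfloor$ and $g$ by $g/2$, and begin the next round.

\item Otherwise run {\sc Sweep} on $I_w$ with lower bounds $x+\mu c/3$ and rate $\rho=\mu/(3L)$. Let $r'$ be the first vector it produces with $\SW_w(r')\ge g$, or the last vector if there is none. Record $\min(w,r')$ and stop.
\end{enumerate}
The output is the recorded vector of largest welfare, rounded down to integers.

\begin{theorem}\label{thm:exact}
The algorithm runs in polynomial time and outputs an equilibrium with welfare at least $\OPT$ and cost $O(\log\Delta)\cdot B$.
\end{theorem}

\begin{proof}
The number of rounds is logarithmic in the initial value of $g$, and each $S_i$ has $O(m)$ elements. So the running time is polynomial. The next two lemmas give the two guarantees.

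\begin{lemma}
Every recorded vector costs $O(\log\Delta)\cdot B$.
\end{lemma}

\begin{proof}
We always have $\cost(w)\le60B$. By \eqref{eq:res2}, the vector recorded in Step 2 costs at most $(60+\beta_0)B$. In Step 5 we have $x\ge f$, so the hypothesis of Lemma \ref{lem:sweep} holds in $I_w$ with our $D$. The vector preceding $r'$ has residual welfare less than $g$. Hence $\cost_w(r')\le g/\rho+D=(24L+24C)B$, and \eqref{eq:res2} applies again.
\end{proof}

\begin{lemma}
Some recorded vector has welfare at least $\OPT$.
\end{lemma}

\begin{proof}
Assume that all recorded vectors have welfare less than $\OPT$. We show by induction that every round begins with
\begin{equation}\label{eq:inv}
\SW(w)\ge\OPT-g,
\end{equation}
and that no round stops. This is a contradiction, since $g$ is halved in each round.

The first round satisfies \eqref{eq:inv}. Consider any round that satisfies it. Both $\SW(w)$ and $\OPT$ are integers and $\SW(w)<\OPT$, so $g\ge1$ and Step 1 does not stop.

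\begin{claim}\label{clm:x}
The vector found in Step 3 satisfies $\SW(x+\mu c)\ge\OPT-g/2+\Gamma(x)/(2\Delta)$.
\end{claim}

\begin{proof}
By \eqref{eq:res1}, $w^*$ is within budget in $I_w$. Thus $\SW_w(r)\ge\SW_w(w^*)/C$ in Step 2. The vector recorded there has welfare less than $\OPT$, so $\SW_w(r)<g$ by \eqref{eq:res2} and \eqref{eq:inv}. Therefore
\begin{equation}\label{eq:def}
\sum_j(u_j^*-u_j(w))^+\le Cg.
\end{equation}
As $\SW(w)<\OPT$, the sum $\sum_j(u_j(w)-u^*_j)^+$ is smaller still. In particular, $|u_j^*-u_j(w)|\le Cg$ for every $j$.

Let $H_i$ be a hospital with $w_i^*<\infty$. A patient with $v_{ij}-u_j(w)>w^*_i+\mu c_i/3$ contributes more than $\mu c_i/3$ to the left side of \eqref{eq:def}. There are at most $3Cg/(\mu c_i)=D/c_i$ such patients, and so $w^*_i\ge f_i$.

Next, $w^*_i\ge v_{ij}-u^*_j$ for all $j$. Equality holds for some $j$, because $H_i$ is used under $w^*$. So $w_i^*=\max_j(v_{ij}-u^*_j)$, and hence $|w^*_i-\bar w_i|\le Cg$.

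Consequently, rounding the finite entries of $w^*$ up to multiples of $\delta$ gives a vector $z\in\prod_iS_i$. We have $\SW(z)\le\OPT$, and by \eqref{eq:shift},
\[
\SW(z+\mu c)\ge\SW(w^*+\mu c)-m\delta\ge\OPT-\mu B-m\delta=\OPT-g/4.
\]
So $\SW(z+\mu c)-\Gamma(z)=2\SW(z+\mu c)-\SW(z)\ge\OPT-g/2$. The claim follows from Lemma \ref{lem:lp}.
\end{proof}

If the test in Step 4 succeeds, Claim \ref{clm:x} gives \eqref{eq:inv} for the next round. It remains to rule out Step 5.

Suppose $\cost(x+\mu c)>60B$, and put $G=\SW_w(x+2\mu c/3)$. We use in turn \eqref{eq:res1}, the bound $\SW(w)<\OPT$ together with \eqref{eq:shift}, and Claim \ref{clm:x}:
\[
G\ge\SW(x+2\mu c/3)-\SW(w)\ge\SW(x+\mu c)+20\mu B-\OPT\ge2g+\frac{\Gamma(x)}{2\Delta}.
\]
For every patient, $u_j(x+\mu c/3)-u_j(x+2\mu c/3)\le u_j(x)-u_j(x+\mu c)$. Hence $\SW_w(x+\mu c/3)\le G+\Gamma(x)$.

Apply Lemma \ref{lem:sweep}(2) in $I_w$ to the vector $x+\mu c/3$, noting that $L\rho=\mu/3$ and $e^{-L}\Delta\le1/(4\Delta)$. The last vector of {\sc Sweep} has residual welfare at least
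\[
G-\frac{G+\Gamma(x)}{4\Delta}\ \ge\ \frac12\Bigl(G-\frac{\Gamma(x)}{2\Delta}\Bigr)\ \ge\ g.
\]
Thus $\SW_w(r')\ge g$. By \eqref{eq:res2} and \eqref{eq:inv}, the vector recorded in Step 5 has welfare at least $\OPT$, contrary to our assumption.
\end{proof}

Rounding the output down preserves both guarantees, and the theorem follows.
\end{proof}

\section{Attaining the Optimal Welfare with Arbitrarily Small Deficit}\label{sec:fpt}

We use the following consequence of the theory of unit-demand auctions \cite{DGS,AMPP}, which is derived in Section 4 of the arXiv version of \cite{BCK}. Given non-negative integer quotas $\lambda_i\le m$ with sum at least $m$, one can find in polynomial time an equilibrium that sends at most $\lambda_i$ patients to each $H_i$ and has the largest welfare among all such equilibria. Hospitals with quota 0 are closed.

The algorithm of \cite{BCK} guesses each quota up to a factor $1+\epsilon$. We instead guess the money spent at each hospital, up to an additive error of $\xi=\epsilon B/k$. For every tuple $(n_1,\dots,n_{k-1})$ of non-negative integers with sum at most $k/\epsilon$, we set
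\[
\lambda_0=m,\qquad \lambda_i=\min\{m,\ \lfloor(n_i+1)\xi/c_i\rfloor\},
\]
and find the best equilibrium for these quotas. The best equilibrium found is the output.

\begin{theorem}\label{thm:fpt}
For every rational $\epsilon>0$, the algorithm outputs a $(1,1+\epsilon)$-solution in time $(e(1+1/\epsilon))^k$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
The number of tuples is at most $\binom{\lfloor k/\epsilon\rfloor+k}{k}\le(e(1+1/\epsilon))^k$. Every equilibrium found costs at most $\sum_i(n_i+1)\xi\le(k/\epsilon+k)\xi=(1+\epsilon)B$.

Let $\lambda_i^*$ be the number of patients at $H_i$ under $w^*$, and take $n_i=\lfloor\lambda_i^*c_i/\xi\rfloor$. Then $\sum_in_i\le B/\xi=k/\epsilon$, so this tuple is examined. Its quotas satisfy $\lambda_i\ge\lambda^*_i$ for all $i$, so the equilibrium found for it has welfare at least $\OPT$.
\end{proof}

\begin{remark}
Unless FPT${}={}$W[1], the factor $(e(1+1/\epsilon))^k$ cannot be replaced by a function of $k$ times a fixed power of $1/\epsilon$. The instances of Theorem \ref{thm:smallhard}(2) have $B\le2m$, and for $\epsilon=1/(2m+1)$ a $(1,1+\epsilon)$-solution has no deficit at all.
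\end{remark}

\end{document}
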